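# A multipath matter wave Rarity-Tapster interferometer to demonstrate non-locality without fair sampling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bell tests with momentum-entangled atoms currently need a fair-sampling assumption, because most of the atoms go undetected. We show theoretically that a Rarity-Tapster interferometer with $d$ paths per arm and randomly chosen settings removes this assumption at any nonzero detection efficiency $\eta$. We derive a Bell inequality that counts every trial. An entangled pair of visibility $v$ violates it for $\eta>d\,[1-\sqrt{v/(d+1)}]^{d-1}$, provided $v(d+1)\geq7.5$. For $v=1$ the threshold is below $0.249$ at $d=16$ and below $0.086$ at $d=32$, compared with the lowest proven values we know of, $0.516$ and $0.326$. We extend the result to the full state of a scattering halo, including all multi-pair terms and dark counts, and find a violation at $\eta=8\%$ with 40 paths. The number of settings can be brought within a polylogarithmic factor of the minimum possible.

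## I. Introduction

Quantum mechanics predicts correlations that no local-hidden-variable theory can reproduce [1]. An experiment establishes this only if it accounts for the particles it fails to detect, since a local model can mimic a violation by choosing which particles to reveal [2]. The usual remedy is to assume that the detected particles are a fair sample of those emitted.

This assumption underlies the recent tests with atomic motion. Building on the optical experiment of Rarity and Tapster [3] and the proposal of Ref. [4], Thomas *et al.* [5] realised a two-path interferometer fed by colliding helium Bose-Einstein condensates. They obtained a visibility of $0.42(9)$ with a detection efficiency of about $8\%$. Athreya *et al.* then reached a correlation amplitude of $0.86(3)$ [6]. With independent phase settings they have now measured a Clauser-Horne-Shimony-Holt (CHSH) parameter $S=2.52\pm0.17$ [7]. All of these correlators are normalised to detected pairs. Without fair sampling, a CHSH test on a pair of particles needs an efficiency above $2/3$ [8].

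Entanglement in a larger dimension $d$ lowers this requirement. Massar showed that the threshold can fall exponentially with $d$ [9], although his bound improves on qubits only for $d>1600$. Vértesi *et al.* reached $0.618$ at $d=4$ [10], and Miklin *et al.* reached $0.469$ at $d=512$ [11]. The lowest values we know of at moderate dimension are those of Xu *et al.* [12]: $0.516$, $0.407$ and $0.326$ at $d=16$, $28$ and $32$, all for noiseless states. Exponential scaling has recently been recovered with a different test [13], and asymptotically large noise tolerance is known from non-local games [14]. A scattering halo poses a further problem, as it is unheralded and emits several pairs at once.

Our goal is a test that tolerates loss, noise and multi-pair emission together, at moderate $d$. We draw on three earlier ideas:

- averaging a Bell expression over all settings, as done for qubits by Kaszlikowski and Żukowski [15];
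- the linear cross-entropy score, which has also been used to bound classical communication [16];
- the threshold strategies of hidden-state models for lossy measurements [17].

The new step is a proof that these threshold strategies are optimal among *all* local models for the inequality we construct.

Section II describes the interferometer and derives the inequality. Section III gives the conditions for a violation, and Sec. IV discusses what an experiment would require. All results are analytic.

## II. Background

### A. A multipath Rarity-Tapster interferometer

We select $d$ disjoint pairs of back-to-back momentum modes $(\mathbf p_j,\mathbf p_j')$ from one or more scattering halos. The modes $\mathbf p_j$, with annihilation operators $\hat a_j$, enter the left arm. Their partners, with operators $\hat b_j$, enter the right arm. Mirror pulses overlap the wave packets within each arm. As in Ref. [5], we model Bragg pulses as perfect linear transformations of the modes they address.

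The settings are unit vectors $x,y\in\mathbb C^d$, which define the modes

$$
\hat a_x=\sum_j x_j^*\hat a_j,\qquad \hat b_y=\sum_j y_j\hat b_j . \tag{1}
$$

Suppose that the left arm is illuminated by $d$ Bragg lattices, the $j$th of which couples $\hat a_j$ to a common empty mode $\hat c$ with amplitude $\Omega x_j^*$. The coupling Hamiltonian is then

$$
\hat H=\tfrac12\hbar\Omega\,(\hat c^\dagger\hat a_x+\hat a_x^\dagger\hat c), \tag{2}
$$

so one $\pi$-pulse transfers $\hat a_x$ into $\hat c$ [18]. Separate beams do the same for $\hat b_y$ in the right arm. For $d=2$ and $x=(1,e^{i\phi})/\sqrt2$, the mode $\hat a_x$ is an output port of the usual interferometer.

Each arm records a click if at least one atom is detected in its output mode. We write $P_L(x)$ and $P_R(y)$ for the click probabilities and $P_{LR}(x,y)$ for the coincidence probability. These are probabilities per trial, and trials with no click are kept.

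### B. State of the scattering halo

With undepleted condensates, the selected modes are in a product of two-mode squeezed vacua [4, 5],

$$
|\Psi\rangle=\bigotimes_{j=1}^d\Big(\sqrt{1-\mu^2}\sum_{k=0}^\infty\mu^k|k\rangle_{\mathbf p_j}|k\rangle_{\mathbf p_j'}\Big), \tag{3}
$$

with mode occupancy $\bar N=\mu^2/(1-\mu^2)$. This is a zero-mean Gaussian state whose nonvanishing normally ordered second moments are

$$
\langle\hat a_i^\dagger\hat a_j\rangle=\langle\hat b_i^\dagger\hat b_j\rangle=\bar N\delta_{ij},\qquad
\langle\hat a_i\hat b_j\rangle=\sqrt h\,\bar N\delta_{ij}. \tag{4}
$$

Here $h=1+1/\bar N$ is the correlation height. To describe a degraded source, we also allow Gaussian states of the form (4) with smaller $h$.

Let each detector have efficiency $\eta$ and an independent dark-click probability $\nu$, and define

$$
n=\eta\bar N,\qquad q=|x^\dagger y|^2 .
$$

After loss, each output mode has mean occupancy $n$, and $|\langle\hat a_x\hat b_y\rangle|^2=hn^2q$. The vacuum probability of such a state is the inverse determinant of the complex covariance matrix of its Husimi function. This gives $1/(1+n)$ for one mode and $1/[(1+n)^2-hn^2q]$ for both. Hence

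$$
P_L=P_R=P\equiv1-\frac{1-\nu}{1+n},\qquad
P_{LR}=P^2+(1-P)^2\frac{\gamma q}{1-\gamma q}, \tag{5}
$$

where $\gamma=hn^2/(1+n)^2<1$. No Fock terms have been dropped in Eq. (5).

### C. The need for many settings

A standard splitting argument (compare Ref. [19]) shows that $M$ settings per arm cannot demonstrate non-locality if $\eta\le1/M$. It applies to any source, any passive interferometer and any atom counters of equal efficiency.

Uniform loss commutes with a passive interferometer, so we may place the loss at its input. Now split every left mode into $M$ equal parts, attenuate each part by a further factor $M\eta$, and apply the $i$th setting to the $i$th part. This single measurement gives an outcome for every left setting, with the correct joint statistics between each outcome and the right arm. The list of outcomes is therefore a local hidden variable.

In particular, no improvement of the source or of the interferometer visibility can free a two-setting test from fair sampling when $\eta\le1/2$.

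### D. A Bell inequality for random settings

We draw $x$ and $y$ independently and uniformly from the unit sphere of $\mathbb C^d$, and denote the average over them by an overline. For $0<\theta<1$ define

$$
A=\theta[(d+1)\theta-2],\qquad B=\theta(1-\theta)^d . \tag{6}
$$

We take $d\geq3$ and call $\theta$ *admissible* if

$$
A>\frac{2(d-2)}{(d+2)^2}. \tag{7}
$$

Since $(d+1)A=Y(Y-2)$ with $Y=(d+1)\theta$, it suffices that $(d+1)\theta\ge1+\sqrt3$.

For every admissible $\theta$, all local-hidden-variable theories obey

$$
\boxed{\;I_\theta\equiv\overline{(dq-1-A)\,P_{LR}}-B\,\overline{(P_L+P_R)}\le0 .\;} \tag{8}
$$

The proof rests on a bound for a single arm. For any measurable $f$ with values in $[0,1]$, set

$$
s=\overline{f(x)},\qquad X=\overline{f(x)\,(xx^\dagger-\mathbb 1/d)} .
$$

Appendices A and B show that

$$
d\,\|X\|^2\le As^2+2Bs, \tag{9}
$$

where $\|\cdot\|$ is the Hilbert-Schmidt norm. In words, a detector that clicks often cannot click mainly on settings near a common direction.

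Now fix the hidden variable. The two arms then click independently, with some probabilities $f(x)$ and $g(y)$. Let $s'$ and $X'$ be the analogues of $s$ and $X$ for $g$. We may assume $s,s'>0$, since otherwise there are no coincidences and Eq. (8) is immediate. The identity $\mathrm{tr}[(xx^\dagger-\mathbb 1/d)(yy^\dagger-\mathbb 1/d)]=q-1/d$ gives

$$
\begin{aligned}
\overline{(dq-1)f(x)g(y)}&=d\,\mathrm{tr}(XX')\\
&\le\frac d2\Big(\frac{s'}{s}\|X\|^2+\frac{s}{s'}\|X'\|^2\Big)\\
&\le Ass'+B(s+s').
\end{aligned} \tag{10}
$$

Averaging over the hidden variable proves Eq. (8). The vectors $x$ and $y$ enter only as classical labels of the settings, so nothing has been assumed about the source, its dimension or the detectors.

The inequality is saturated by a local model. Let the hidden variable be a unit vector $z$, and let an arm click when its setting has squared overlap greater than $\theta$ with $z$. Then $s=(1-\theta)^{d-1}$ and $X=\theta s\,(zz^\dagger-\mathbb 1/d)$, and every step in Eq. (10) is an equality. The constant $B$ therefore cannot be reduced.

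To increase the count rate, each arm can apply a uniformly random $d$-port unitary, built from two-mode beamsplitters [20], and monitor all its outputs. The vector defining each port is uniformly distributed, and the rest of the unitary acts as local randomness. Equation (8) thus holds for each of the $d^2$ port combinations, and for their sum.

## III. Results

The overlap $q$ has density $(d-1)(1-q)^{d-2}$ on $[0,1]$, so that

$$
\overline{q^k}=\frac{k!\,(d-1)!}{(d+k-1)!},\qquad
\overline{(dq-1)q^k}=\frac{k(d-1)}{d+k}\,\overline{q^k}. \tag{11}
$$

### A. Efficiency threshold for a single pair

We first consider one atom in each arm, in the state

$$
\rho=v|\Phi\rangle\langle\Phi|+(1-v)\,\mathbb 1/d^2,\qquad
|\Phi\rangle=d^{-1/2}\sum_j|\mathbf p_j,\mathbf p_j'\rangle .
$$

This covers every such two-atom state. The average in Eq. (8) is unchanged under $(x,y)\to(Ux,Uy)$ for any unitary $U$. It therefore depends on the state only through its fidelity $\mathcal F$ with $|\Phi\rangle$, and we may set $v=(d^2\mathcal F-1)/(d^2-1)$.

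Without dark counts, $P_L=P_R=\eta/d$ and $P_{LR}=\eta^2[vq/d+(1-v)/d^2]$. Equation (11) gives

$$
I_\theta=\frac{\eta^2}{d^2}\Big[v\,\frac{d-1}{d+1}-A\Big]-\frac{2B\eta}{d}.
$$

We choose $\theta=\sqrt{v/(d+1)}$. The bracket becomes $(d-1)\theta^2-A=2\theta(1-\theta)$, and

$$
I_\theta=2\theta(1-\theta)\,\frac\eta d\Big[\frac\eta d-(1-\theta)^{d-1}\Big]. \tag{12}
$$

Local realism is therefore violated whenever this $\theta$ is admissible and

$$
\boxed{\;\eta>\eta_d(v)\equiv d\left(1-\sqrt{\frac{v}{d+1}}\right)^{d-1}.\;} \tag{13}
$$

Admissibility holds if $v(d+1)\ge7.5$. For $v=1$ it holds for every $d\ge5$, the cases $d=5$ and $6$ following directly from Eq. (7). For any fixed $v>0$, the threshold tends to zero as $\exp[-\sqrt{vd}\,(1+o(1))]$.

**Table I.** Efficiency thresholds from Eq. (13), rounded up. All entries satisfy Eq. (7). The second column is the lowest proven threshold we know of for a symmetric two-party test with a noiseless state of local dimension at most $d$.

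| $d$ | Earlier work | $\eta_d(1)$ | $\eta_d(0.9)$ |
|---|---|---|---|
| 5 | 0.618 [10] | 0.614 | 0.705 |
| 8 | 0.618 [10] | 0.469 | 0.560 |
| 16 | 0.516 [12] | 0.249 | 0.317 |
| 28 | 0.407 [12] | 0.110 | 0.150 |
| 32 | 0.326 [12] | 0.086 | 0.119 |
| 34 | 0.326 [12] | 0.076 | 0.107 |

Table I compares Eq. (13) with earlier thresholds. From $d=8$ onward, our values with $10\%$ white noise lie below the earlier noiseless ones. At $d=16$ they also lie below the value $0.415$ conjectured in Ref. [12]. The exponential constructions [9, 12, 13] give lower thresholds for noiseless states at sufficiently large $d$.

### B. Violation by the full halo state

We now return to Eq. (5) and introduce an effective correlation height and visibility,

$$
H=\frac{(1-P)^2\gamma}{P^2},\qquad v=\frac{H}{H+d}. \tag{14}
$$

Without dark counts, $H=h/(1+n)^2$. Expanding the geometric series in Eq. (5),

$$
P_{LR}=P^2(1+Hq)+(1-P)^2\sum_{k\ge2}\gamma^kq^k . \tag{15}
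$$

We again take $\theta=\sqrt{v/(d+1)}$, so that $A=v-2\theta<1$. For $d\ge4$ and $k\ge2$ we have $k(d-1)/(d+k)\ge1$. By Eq. (11), every term of the sum in Eq. (15) therefore makes a positive contribution to $I_\theta$. Keeping only the part $P^2(1+Hq)$ gives the lower bound

$$
\begin{aligned}
I_\theta&\ge P^2\Big(1+\frac Hd\Big)\Big[v\,\frac{d-1}{d+1}-A\Big]-2BP\\
&=2\theta(1-\theta)\,P\Big[P\Big(1+\frac Hd\Big)-(1-\theta)^{d-1}\Big].
\end{aligned} \tag{16}
$$

For $d\ge4$ and admissible $\theta$, the halo thus violates Eq. (8), with no post-selection, whenever

$$
\boxed{\;P\,(d+H)>\eta_d\!\left(\frac{H}{H+d}\right).\;} \tag{17}
$$

Equation (17) is our main result for the interferometer. It has two simple limits.

First, take the state (3) with $\nu=0$ and let $\bar N\to0$. Then $v\to1$ and $P(d+H)\to\eta$. For $d\geq5$, every efficiency above $\eta_d(1)$ therefore gives a violation at sufficiently low occupancy. Since $\eta_d(1)\to0$, this includes every $\eta>0$.

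Second, let $d\to\infty$ at fixed $P$ and $H$. Then $(d+1)\theta\to\sqrt H$ and $(1-\theta)^{d-1}\to e^{-\sqrt H}$. A violation occurs for all sufficiently large $d$ provided

$$
H>\max\{\,4+2\sqrt3,\ \ln^2(1/P)\,\}. \tag{18}
$$

For comparison, the two-path correlator of Ref. [5] has amplitude $h/(h+2)$ for small detection bins, and violates the CHSH inequality under fair sampling when $h>2+2\sqrt2$. Equation (18) shows that dropping fair sampling costs only a squared logarithm of the click probability in the required correlation height.

**Table II.** The two sides of Eq. (17) for the state (3), evaluated from the closed forms above. Each row has admissible $\theta$ and violates Eq. (8).

| $\eta$ | $\bar N$ | $\nu$ | $d$ | $P(d+H)$ | $\eta_d(v)$ |
|---|---|---|---|---|---|
| 0.08 | 0.002 | 0 | 40 | 0.0865 | 0.0698 |
| 0.08 | 0.01 | 0 | 64 | 0.132 | 0.103 |
| 0.08 | 0.02 | 0 | 160 | 0.337 | 0.301 |
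| 0.08 | 0.02 | $6\times10^{-5}$ | 256 | 0.503 | 0.445 |
| 0.20 | 0.02 | 0 | 40 | 0.361 | 0.316 |

Table II gives examples. The fourth row combines the efficiency and dark-count bound reported in Ref. [5] with the mode occupancy reported in Ref. [7]. The source must be close to the ideal state (3): the height $h\approx1.4$ measured in Ref. [5] would not suffice.

### C. Finite numbers of settings

The continuum of settings is not essential. Divide the sphere into finitely many small cells, use one setting per cell, and average the coefficients of Eq. (8) over each pair of cells. Responses that are constant on cells are a special case of those already treated, so the local bound is unchanged. The quantum value converges as the cells shrink, so every violation above survives.

Far fewer settings are needed asymptotically. Appendix C shows that, as $\eta\to0$, there are tests with

$$
d=O\!\left(\ln^2\frac1\eta\right)\ \text{paths},\qquad
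M=O\!\left(\frac1\eta\ln^{10}\frac1\eta\right)\ \text{settings per arm}, \tag{19}
$$

which are violated by the state (3) at sufficiently low occupancy when $\nu=0$. Section II C showed that $M>1/\eta$ is necessary. The number of settings in Eq. (19) is therefore optimal up to the logarithmic factor.

## IV. Conclusion

We have shown that a multipath Rarity-Tapster interferometer fed by a scattering halo can violate a Bell inequality without fair sampling, at any nonzero detection efficiency. The test needs no heralding and no atom-number resolution. Its single-pair thresholds improve on those known to us at each dimension in Table I, and they apply equally to photons.

This is a theoretical result, and it trades detector efficiency for mode control. An experiment would have to overlap and coherently address tens of momentum modes in each arm, whereas present interferometers use two. We have not modelled cross-talk between the lattices or imperfect overlap of the wave packets. These would lower the quantum value, although they cannot affect the local bound.

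The count rates are also low. With one port per arm, the mean coincidence probability per trial is about $3.5\times10^{-7}$ in the first row of Table II and $3.6\times10^{-5}$ in the last. Monitoring all ports multiplies these rates by $d^2=1600$. Finally, space-like separation of the two measurements remains a separate requirement.

## Appendix A: The direction with the heaviest tail

For a traceless Hermitian matrix $F$ with $\|F\|=1$ and eigenvalues $\lambda_i$, the variable $x^\dagger Fx$ is distributed as

$$
Z_\lambda=\sum_{i=1}^d\lambda_iw_i,\qquad \sum_i\lambda_i=0,\quad\sum_i\lambda_i^2=1,
$$

where $w$ is uniform on the probability simplex. Define $T_\lambda(c)=\mathbb E(Z_\lambda-c)_+$, where $(\cdot)_+$ is the positive part. Let $\kappa=\sqrt{(d-1)/d}$, and write $T_*$ for $T_\lambda$ at $\lambda_i=(\delta_{i1}-1/d)/\kappa$. We prove that

$$
T_\lambda(c)\le T_*(c)\qquad\text{for all } c>c_0\equiv\frac{\sqrt{2(d-2)/d}}{d+2}. \tag{A1}
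$$

A related extremal property, for moments rather than tails, is proved in Ref. [21].

**Location of the mode.** Let $W=\sum_{i=1}^m t_iw_i$, where $m\geq3$, the $t_i$ are not all equal, and $w$ is uniform on the simplex with $m$ vertices. We first show that the density $\varrho$ of $W$ is non-increasing to the right of

$$
u_0=\frac{\sum_it_i-t_{\min}}{m-1}. \tag{A2}
$$

By a shift we may take $t_{\min}=0$. As a marginal of the uniform measure on a convex body, $\varrho$ is log-concave [22], and so it is bounded and unimodal.

Weighting the simplex by $mw_i$ gives the law of $(1-\beta)w+\beta e_i$. Here $e_i$ is the $i$th vertex, and $\beta$ is independent of $w$ with density $m(1-\beta)^{m-1}$. Let $\varrho_i$ be the density of $(1-\beta)W+\beta t_i$. Then, almost everywhere,

$$
u\varrho(u)=\frac1m\sum_it_i\varrho_i(u),\qquad
\varrho_i\le\|\varrho\|_\infty\,\mathbb E\frac1{1-\beta}=\frac{m}{m-1}\|\varrho\|_\infty .
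$$

Since all $t_i\geq0$, it follows that $\varrho(u)\le(u_0/u)\|\varrho\|_\infty$ for $u>0$. Every mode thus lies at or below $u_0$, and unimodality gives the claim.

**A deformation of the eigenvalues.** Fix $c>c_0$. The allowed $\lambda$ form a compact set. Among those that maximise $T_\lambda(c)$, choose one with the largest $\sum_i\lambda_i^3$, and label its smallest entry $\lambda_1$. Suppose that two entries, $\lambda_2$ and $\lambda_3$, exceed $\lambda_1$. Put

$$
R(z)=(z-\lambda_1)(z-\lambda_2)(z-\lambda_3).
$$

For small $\tau>0$, the cubic $R(z)-\tau$ has three real roots, all larger than $\lambda_1$. Replace $\lambda_1,\lambda_2,\lambda_3$ by these roots to obtain $\lambda'$. Only the constant coefficient of the cubic has changed. The sum and the sum of squares are therefore preserved, while the sum of cubes increases by $3\tau$.

We use the Hermite-Genocchi formula [23]. For a polynomial $G$ and a contour enclosing $t_1,\dots,t_m$, it states that

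$$
\frac1{2\pi i}\oint\frac{G(z)\,dz}{\prod_i(z-t_i)}=\frac{\mathbb E\,G^{(m-1)}\big(\sum_it_iw_i\big)}{(m-1)!}.
$$

We apply it to the identity

$$
\frac1{\prod_i(z-\lambda_i')}-\frac1{\prod_i(z-\lambda_i)}=\frac{\tau}{[R(z)-\tau]\prod_i(z-\lambda_i)} .
$$

With $\varphi=G^{(d-1)}$, the result is

$$
\mathbb E\,\varphi(Z_{\lambda'})-\mathbb E\,\varphi(Z_\lambda)=\frac{\tau\;\mathbb E\,\varphi'''(W)}{d(d+1)(d+2)}. \tag{A3}
$$

Here $W$ is built from the $m=d+3$ points $\lambda_1,\dots,\lambda_d,\lambda_1',\lambda_2',\lambda_3'$. By polynomial approximation on a compact interval, Eq. (A3) holds for every smooth $\varphi$.

These $d+3$ points have sum $\lambda_1+\lambda_2+\lambda_3$ and minimum $\lambda_1$. Equation (A2) therefore gives

$$
u_0=\frac{\lambda_2+\lambda_3}{d+2}\le c_0,
$$

where we used the Cauchy-Schwarz bound $\lambda_2+\lambda_3=\sum_i\lambda_i(\delta_{i2}+\delta_{i3}-2/d)\le\sqrt{2-4/d}$.

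Now take $\varphi$ to be a smoothed version of $(u-c)_+$, whose second derivative is a nonnegative bump $\psi$ supported in $(c_0,\infty)$. The density $\varrho$ is non-increasing there, so $\mathbb E\,\varphi'''(W)=\int\psi'\varrho\ge0$. Shrinking the bump gives $T_{\lambda'}(c)\ge T_\lambda(c)$.

Thus $\lambda'$ is a maximiser with a larger sum of cubes, which is a contradiction. Exactly one entry of $\lambda$ therefore exceeds the minimum. The two constraints then fix $\lambda$, up to ordering, to be the vector defining $T_*$. This proves Eq. (A1).

## Appendix B: Bound on the response of one arm

Let $r(s)=\sqrt{(As^2+2Bs)/d}$ and $c_1=\sqrt{A/d}$. Admissibility is precisely the condition $c_1>c_0$. We show that for every $0<s\le1$,

$$
cs+T_*(c)\le r(s)\quad\text{for some } c\ge c_1 . \tag{B1}
$$

This implies Eq. (9). Indeed, if $X\neq0$, take $F=X/\|X\|$. Since $0\le f\le1$, Eq. (A1) gives

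$$
\|X\|=\overline{f(x)\,x^\dagger Fx}\le cs+\overline{(x^\dagger Fx-c)_+}\le cs+T_*(c)\le r(s). \tag{B2}
$$

To prove Eq. (B1), write $c(u)=(u-1/d)/\kappa$. The event $w_1>u$ has probability $s(u)=(1-u)^{d-1}$, and the conditional mean of $w_1$ on it is $u+(1-u)/d$. Hence

$$
c(u)\,s(u)+T_*(c(u))=\kappa\,u\,s(u). \tag{B3}
$$

The right side is at most $r(s(u))$ exactly when

$$
D(u)\equiv A+\frac{2B}{(1-u)^{d-1}}-(d-1)u^2\ge0 .
$$

From Eq. (6) we find $D(\theta)=0$ and

$$
D'(u)=\frac{2(d-1)}{(1-u)^d}\Big[\theta(1-\theta)^d-u(1-u)^d\Big].
$$

The function $u(1-u)^d$ decreases on $[1/(d+1),1)$, and $\theta$ lies in this interval because $A>0$. On this interval $D'$ therefore has the sign of $u-\theta$, and so $D\ge0$.

Define $u_1$ by $c(u_1)=c_1$. Since $0<A<d-1$, we have $1/d<u_1<1$. If $s\le s(u_1)$, then $s=s(u)$ for some $u\ge u_1$, and Eq. (B1) holds with $c=c(u)$.

If $s>s(u_1)$, take $c=c_1$. After squaring, Eq. (B1) reads

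$$
2c_1T_*(c_1)+\frac{T_*(c_1)^2}{s}\le\frac{2B}{d}.
$$

This holds at $s=s(u_1)$ by the previous case, and the left side decreases with $s$. The proof is complete.

## Appendix C: Nearly minimal sets of settings

We use the relative approximation theorem [24]. There is a universal constant $C$ with the following property. Take a family of sets of Vapnik-Chervonenkis dimension at most $\mathcal D$, and $0<p,\epsilon\le1/2$. Draw

$$
M\ge C\,\mathcal D\,\epsilon^{-2}p^{-1}\ln(1/p)
$$

independent samples. With probability at least $3/4$, every set in the family, of probability $\sigma$ say, has empirical frequency within $\epsilon\max(\sigma,p)$ of $\sigma$.

**Parameters.** For small $\eta$, let $d$ be the least integer $d\geq15$ with $\eta_d(1/2)\le\eta$. Set $\theta=[2(d+1)]^{-1/2}$, which is admissible. Then $d=O(\ln^2(1/\eta))$.

The ratio of consecutive values of $\eta_d(1/2)$ tends to one, so $d(1-\theta)^{d-1}$ is within a constant factor of $\eta$. Thus $p\equiv2B/d$ is of order $\eta d^{-5/2}$.

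The sets $\{x:x^\dagger Fx>u\}$ are half-spaces in the variable $xx^\dagger$, so $\mathcal D\le d^2+1$. With $\epsilon=1/10$, we may therefore take $M=O(\eta^{-1}d^{9/2}\ln(1/\eta))$, as stated in Eq. (19). We draw $M$ settings independently for each arm. Both samples have the approximation property with probability at least $1/2$.

**Local bound.** We now take all averages over the samples. Integrating the empirical frequency of $\{x^\dagger Fx>u\}$ over $c<u<1$ and using Eq. (A1), we obtain for $c\ge c_1$

$$
\overline{(x^\dagger Fx-c)_+}\le(1+\epsilon)T_*(c)+\epsilon p .
$$

Equations (B1) and (B2) then give $\|X\|\le(1+\epsilon)r(s)+\epsilon p$.

If $s\ge p$, then $p\le\sqrt{ps}\le r(s)$. If $s<p$, then directly $\|X\|\le s\le\sqrt{ps}\le r(s)$. In both cases $\|X\|\le1.2\,r(s)$.

The argument of Eq. (10) now shows that Eq. (8) holds for the sampled settings, with $A$ and $B$ each multiplied by $1.44$.

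**Quantum value.** For the state $|\Phi\rangle$, put $\xi=dq$. The Bell expression divided by $(\eta/d)^2$ is

$$
J=\overline{\xi(\xi-1-1.44A)}-2.88\,Bd/\eta .
$$

Our choice of $d$ ensures $Bd/\eta\le\theta(1-\theta)$. Also $A+2\theta(1-\theta)=(d-1)/[2(d+1)]$. By Eq. (11), the expectation of $J$ over the samples is therefore at least $0.28\,(d-1)/(d+1)>0.24$.

By unitary invariance, the $M^2$ overlaps are pairwise independent, and Eq. (11) gives $\mathbb E\,\xi^k\le k!$. The variance of $J$ is thus $O(M^{-2})$. By Chebyshev's inequality, $J>0$ with probability tending to one as $\eta\to0$. Some choice of samples therefore satisfies both the local bound and $J>0$.

Finally, for the state (3) with $\nu=0$, Eq. (5) gives $P/\bar N\to\eta$ and $P_{LR}/\bar N\to\eta^2q$ as $\bar N\to0$. These limits are $d$ times the probabilities for $|\Phi\rangle$. The inequality is homogeneous in the probabilities, so the halo violates it for all sufficiently small $\bar N$.
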